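\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}


\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\complexes}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Typ}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotic enumeration of correlation-immune\\ boolean functions of low weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

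\begin{abstract}
A boolean function of $n$ variables with given weight is
\textit{correlation-immune\/} of order $k$ when its support is an orthogonal
array of strength~$k$. This imposes $M=\sum_{j\le k}\binom nj$ linear
equations. The known asymptotic formula for the number of solutions requires
the weight to exceed a large power of~$M$.

We give an asymptotic formula which holds whenever the function and its
complement have weight at least $M^{1+\eps}$, for all $k$ up to a constant
fraction of $n$ depending on~$\eps$. For constant $k$, a power of $\log n$
can replace~$M^\eps$.

For constant $k$ we also treat weights smaller than the number of equations.
The Gaussian estimate remains correct on a logarithmic scale, and every
multiple of $2^k$ occurs as a weight, down to $n^{k-1}$ times a power of
$\log n$. At weights of order $n^{k-1}$ that estimate is false.
\end{abstract}

\section{Introduction}\label{s:intro}

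Take integers $1\le k\le n$ and $0<q<2^{n-k}$, and put $w=2^kq$. A function
from $\{\pm1\}^n$ to $\{0,1\}$ is \textit{correlation-immune\/} of order $k$
and weight $w$ if its support shows each of the $2^k$ sign patterns exactly
$q$ times on every set of $k$ coordinates. We write $N(n,k,q)$ for the number
of these functions. Listed as the rows of a matrix, the support is an
\textit{orthogonal array\/} of strength $k$ without repeated
rows~\cite{HSS}. Small weights are the ones wanted in the design of
experiments and in derandomisation, and the case $k=2$, $w=n+1$ is that of
Hadamard matrices.

Set
\[
 \lambda=\frac{w}{2^n},\quad A=\lambda(1-\lambda),\quad v=A2^n,\quad
 M=\sum_{j=0}^k\binom nj,\quad Q=\sum_{j=1}^k j\binom nj .
\]
Thus $v$ is within a factor 2 of $\min(w,2^n-w)$. A Gaussian approximation
predicts that $N(n,k,q)$ is close to
\[
 W=2^Q\bigl(\lambda^\lambda(1-\lambda)^{1-\lambda}\bigr)^{-2^n}(2\pi v)^{-M/2}.
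\]
Denisov~\cite{Denisov} found the asymptotic value of $\sum_qN(n,k,q)$ for
constant $k$. Individual weights are covered by the following result.

\begin{theorem}[Canfield, Gao, Greenhill, McKay and Robinson~\cite{CGGMR}]
If $n\to\infty$ and $v/(2^{6k}n^{6k+3}M^3)\to\infty$, then $N(n,k,q)\sim W$.
\end{theorem}

For constant $k$ this asks for weight well above $n^{9k+3}$. Kuperberg,
Lovett and Peled~\cite{KLP} reached the same conclusion, over any alphabet,
for $v\ge(Cn/k)^{Ck}$ with an unspecified absolute constant~$C$. The case
$k=2$ has a separate history as the enumeration of partial Hadamard matrices.
It was begun by de Launey and Levin~\cite{dLL}, and Davis~\cite{Davis} has
recently reached weights of order $n^3$, that is, of order $M^{3/2}$.

There is an obstacle at $M^{3/2}$. The count is an $M$-dimensional integral,
and at smaller weights its integrand can oscillate so much that the integral
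is only an exponentially small part of the integral of the modulus. A small
relative error in the integrand, or an exceptional region of small measure,
might then change the answer completely. The general estimates of Isaev and
McKay~\cite{IM}, for example, carry an error factor exponential in the
variance of the phase. We remove the oscillation by moving the domain of
integration to a curved contour in~$\complexes^M$.

\bigskip

Our formula contains correction terms, defined as follows. Let $\kappa_j$ be
the $j$th cumulant of a Bernoulli variable with mean~$\lambda$. Take $r$
disjoint cells containing $j_1,\ldots,j_r$ points. Let $C(j_1,\ldots,j_r)$
count the ways to partition the points into pairs, and to label each pair
with a subset of $[n]=\{1,\ldots,n\}$ of size at most $k$, so that
\begin{itemize}
\item the pairs join the cells into a connected multigraph, and
\item in each cell, each element of $[n]$ lies in the labels of an even
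number of points.
\end{itemize}
Define
\begin{equation}\label{Pdef}
 P_\ell=\sum_{r=1}^{2\ell}\frac{(-1)^{\ell+r}}{r!}
 \sum_{\substack{j_1,\ldots,j_r\ge3\\ j_1+\cdots+j_r=2\ell+2r}}
 C(j_1,\ldots,j_r)\prod_{i=1}^r\frac{\kappa_{j_i}}{j_i!\,A}.
\end{equation}

\begin{theorem}\label{main}
Let $n\to\infty$, and let $k$, $q$ and $L\ge5$ be integers depending on $n$
such that
\begin{equation}\label{hyp}
 v\ge\bigl(L^kv^{1/L}\bigr)^{30}M .
\end{equation}
Then
\begin{equation}\label{answer}
 N(n,k,q)=W\exp\biggl(\,\sum_{\ell=1}^{L-1}\frac{P_\ell}{v^\ell}
 +O(v^{-1/2})\biggr).
\end{equation}
\end{theorem}

\begin{remark}\label{r:P}
Each $P_\ell$ is a polynomial in $\lambda$, and also in $n$ if $k$ is fixed.
The labels on a spanning tree of the multigraph are determined by the other
$\ell+1$ labels, so $P_\ell=O(M^{\ell+1})$ for fixed~$\ell$. Let $J$ be the
number of ordered triples of sets of size at most $k$ with empty symmetric
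difference. Then $C(4)=3M^2$ and $C(3,3)=9M^2+6J$, which gives
\[
 P_1=-\tfrac14AM^2-\tfrac1{12}(1-2\lambda)^2J .
\]
\end{remark}

\begin{corollary}\label{c:power}
For every $\eps\in(0,1]$ there is $c>0$ with the following property. If
$n\to\infty$, $k\le cn$ and $v\ge M^{1+\eps}$, then
\[
 N(n,k,q)\sim W\exp\biggl(\,\sum_{1\le\ell\le1/\eps}\frac{P_\ell}{v^\ell}\biggr).
\]
\end{corollary}

\begin{corollary}\label{c:fixed}
Let $k$ be constant. Then \eqref{answer} holds with $L=\lceil\log v\rceil$
whenever $v\ge n^k(\log n)^{31k}$. Moreover $N(n,k,q)\sim W$ whenever
$v/M^{3/2}\to\infty$. For even $k$, this last relation fails if $v/M^{3/2}$
tends to a sufficiently large finite limit.
\end{corollary}

Our second theorem applies to arrays with fewer rows than equations.

\begin{theorem}\label{low}
Let $k\ge2$ be constant, and suppose that
$n^{k-1}(\log n)^{2k+4}\le w\le n^{k+1}$. Then, as $n\to\infty$,
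\[
 We^{-o(M)}\le N(n,k,q)\le Ww^{o(M)} .
\]
In particular, a random function of weight $w$ is correlation-immune of order
$k$ with probability $w^{-(1/2+o(1))M}$.
\end{theorem}

Theorem~\ref{low} and Corollary~\ref{c:fixed} together give an existence
result.

\begin{corollary}\label{c:exist}
For constant $k\ge2$ and large $n$, every multiple $w$ of\/ $2^k$ with
$\min(w,2^n-w)\ge n^{k-1}(\log n)^{2k+4}$ is the weight of a
correlation-immune function of order~$k$.
\end{corollary}

\begin{remark}\label{r:sharp}
These ranges reach nearly to the point where the Gaussian prediction becomes
meaningless. For $3\le w\le2^{n-1}$ we have $W\le2^{nw}(4^k/w)^{M/2}$. Hence
$W\to0$ if $k\to\infty$, $k=o(n)$ and $w=\Theta(M^{1-\eps})$ with $0<\eps<1$.
For constant $k\ge2$, let $w$ be a power of\/ $2$ between $2n^{k-1}$ and
$4n^{k-1}$. The Gilbert--Varshamov bound supplies a linear array of that
size~\cite{HSS}, although $Ww^{o(M)}\to0$. So the exponent $k-1$ in
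Theorem~\ref{low} is best possible.
\end{remark}

Section~\ref{s:integral} expresses $N(n,k,q)$ as an integral, and
Section~\ref{s:outside} reduces its domain to a ball. In
Section~\ref{s:poly} we integrate a Taylor approximation of the integrand.
Section~\ref{s:inside}, which is the heart of the paper, shows that the error
in this approximation does not affect the answer. Theorem~\ref{main} and its
corollaries are proved in Section~\ref{s:proofs}, and Theorem~\ref{low} in
Section~\ref{s:low}.

\section{An integral representation}\label{s:integral}

For $\alpha\in\{\pm1\}^n$ and $S\subseteq[n]$, let
$\alpha_S=\prod_{j\in S}\alpha_j$. The average of a function $f$ over
$\{\pm1\}^n$ is $\av f$, and $\|f\|_p=\av{|f|^p}^{1/p}$. Let $V$ be the space
of real polynomials of degree at most $k$ on $\{\pm1\}^n$. The monomials
$\alpha_S$ with $|S|\le k$ form an orthonormal basis of it.

Vectors have the Euclidean or Hermitian norm $|\cdot|$, while $x\cdot y$ is
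always the bilinear product. Matrices have the operator norm $\|\cdot\|$ and
the Frobenius norm $\|\cdot\|_F$. A prime on a map denotes its Jacobian
matrix.

We quote two standard inequalities. The first is Bonami's
\cite[Theorem~9.21]{ODonnell}:
\begin{equation}\label{bonami}
 \|f\|_p\le(p-1)^{k/2}\|f\|_2\qquad(f\in V,\ p\ge2).
\end{equation}
It extends to complex coefficients, since
$\|f\|_p^2\le\|\Re f\|_p^2+\|\Im f\|_p^2$. The second is Gaussian
concentration~\cite{BL}. If a probability measure on a convex set has density
$e^{-\psi}$, where the Hessian of $\psi$ is at least $aI$ with $a>0$, then
every real 1-Lipschitz function $F$ satisfies
\begin{equation}\label{conc}
 \E\, e^{t(F-\E F)}\le e^{t^2/(2a)}\qquad(t\in\reals).
\end{equation}

Let $\Lat$ be the lattice of integer-valued elements of $V$. By M\"obius
inversion it has the basis $\prod_{j\in S}\frac12(1+\alpha_j)$, $|S|\le k$.
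This basis is triangular in the monomials, so $\Lat$ has covolume $2^{-Q}$.

Choose the values of $g:\{\pm1\}^n\to\{0,1\}$ independently with
mean~$\lambda$. Then $g$ is counted by $N(n,k,q)$ exactly when the linear form
$f\mapsto\sum_\alpha(g(\alpha)-\lambda)f(\alpha)$ vanishes on~$V$. Since
$2^k\mid w$, this form always takes integer values on $\Lat$, so it defines a
character of $V/2\pi\Lat$. For $x=(x_S)\in\complexes^M$ and
$\theta\in\complexes$, put
\begin{gather*}
 f_x(\alpha)=v^{-1/2}\sum_{|S|\le k}x_S\alpha_S,\qquad
 \varphi(\theta)=e^{-i\lambda\theta}\bigl(1+\lambda(e^{i\theta}-1)\bigr),\\
 G(x)=\prod_{\alpha\in\{\pm1\}^n}\varphi\bigl(f_x(\alpha)\bigr).
\end{gather*}
Until the end of Section~\ref{s:proofs}, integrals over subsets of $\reals^M$
use Lebesgue measure divided by $(2\pi)^{M/2}$. Averaging the character over
the torus and over $g$ gives
\begin{equation}\label{integral}
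 N(n,k,q)=W\int_{\mathcal D}G(x)\,dx,
\end{equation}
where $\mathcal D$ consists of those $x\in\reals^M$ for which $0$ is a nearest
point of $2\pi\Lat$ to~$f_x$.

Replacing $\lambda$ by $1-\lambda$ multiplies $\kappa_j$ by $(-1)^j$ for
$j\ge2$, so it changes neither side of \eqref{answer}. We therefore assume
$\lambda\le\frac12$. In Sections \ref{s:outside}--\ref{s:proofs} we assume
\eqref{hyp}, take $n$ large, and set
\[
 \Lambda=L^kv^{1/L},\qquad R=\Lambda^3M^{1/2},\qquad
 \B=\{x\in\reals^M:|x|\le R\}.
\]
The facts about these parameters that we need are
\begin{equation}\label{params}
 \Lambda\ge\max(5^k,L,\log v),\qquad \Lambda^L\ge v,\qquad
 \Lambda^6M=R^2\le\Lambda^{-24}v .
\end{equation}
In particular $\Lambda\to\infty$, and both $M\log v$ and $L\log v$ are
$o(R^2)$.

\section{The integral outside the ball}\label{s:outside}

Let $d(\theta)$ be the distance from $\theta\in\reals$ to $2\pi\mathbb Z$, and
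let $D(f)=\av{d(f)^2}^{1/2}$. The next lemma says that a polynomial with
nearly integral values is near an integer-valued polynomial, with no loss
depending on~$n$. It is a relative of the theorem of Kindler and
Safra~\cite{KS}, and the self-improving induction is of a kind familiar from
proofs of that theorem.

\begin{lemma}\label{l:round}
For all $n,k\ge0$ and all $f\in V$,
\[
 D(f)\ge\min\bigl\{3^{-k-1},\tfrac12\dist(f,2\pi\Lat)\bigr\}.
\]
Also, every nonzero element of\/ $2\pi\Lat$ has norm greater than
$2\cdot3^{-k}$.
\end{lemma}

\begin{proof}
We have $d(\theta)^2\ge\theta^2-\theta^4/\pi^2$ for all real $\theta$, and
$\|u\|_4^4\le9^k\|u\|_2^4$ for $u\in V$. Therefore
\begin{equation}\label{local}
 \|u\|_2\le2\cdot3^{-k}\quad\Longrightarrow\quad D(u)\ge\tfrac12\|u\|_2 .
\end{equation}
This proves the second claim.

For the first, we show by induction on $n$ that $D(f)\le3^{-k-1}$ implies
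$\dist(f,2\pi\Lat)\le2D(f)$. This is clear if $n=0$ or $k=0$. Otherwise let
$f_\pm$ be the restrictions of $f$ to $\alpha_n=\pm1$. As
$D(f_+)^2+D(f_-)^2=2D(f)^2$, we may suppose that $D(f_-)\le D(f)$. The
difference $f_+-f_-$ has degree at most $k-1$, and
$D(f_+-f_-)\le2D(f)\le3^{-k}$. Apply the induction hypothesis to both
polynomials in
\[
 f=f_-+\tfrac12(1+\alpha_n)(f_+-f_-).
\]
This gives $p\in2\pi\Lat$ with $\|f-p\|_2\le6D(f)\le2\cdot3^{-k}$. Now
\eqref{local}, with $u=f-p$, improves the bound to $2D(f)$.
\end{proof}

\begin{lemma}\label{l:outside}
$\displaystyle N(n,k,q)/W=\int_\B G(x)\,dx+O(e^{-R^2/30})$.
\end{lemma}

\begin{proof}
By \eqref{params} and Lemma~\ref{l:round}, we have $\B\subseteq\mathcal D$,
and $D(f_x)\ge\frac12Rv^{-1/2}$ on $\mathcal D\setminus\B$. For real $\theta$,
\[
 |\varphi(\theta)|^2=1-2A(1-\cos\theta)\le\exp\bigl(-4A\,d(\theta)^2/\pi^2\bigr).
\]
So $|G(x)|\le\exp(-2vD(f_x)^2/\pi^2)\le e^{-R^2/20}$ on
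$\mathcal D\setminus\B$. The measure of $\mathcal D$ is at most
$(2\pi v)^{M/2}=e^{o(R^2)}$.
\end{proof}

\section{The polynomial part of the integrand}\label{s:poly}

For $|\theta|\le1$ we have $\lambda|e^{i\theta}-1|<0.9$. Thus
$\log\varphi(\theta)=\sum_{j\ge2}\kappa_j(i\theta)^j/j!$ is holomorphic and
$O(A)$ on this disc, and $\kappa_j/j!=O(A)$ uniformly in~$j$. Define
\[
 U_t(x)=\sum_{j=3}^{2L}t^{j-2}\,\frac{i^j\kappa_j}{j!}\sum_\alpha f_x(\alpha)^j,
 \qquad G_t(x)=\exp\bigl(-\tfrac12x\cdot x+U_t(x)\bigr).
\]
So $G_1$ is obtained from $G$ by truncating $\log\varphi$ at degree $2L$.
Since $4L+1\le L^2$, inequality \eqref{bonami} gives
\begin{equation}\label{moments}
 \|f_x\|_{4L+2}\le4\Lambda Rv^{-1/2}\le4\Lambda^{-11}
 \qquad(x\in\complexes^M,\ |x|\le4R).
\end{equation}
For these $x$ and for $|t|\le\Lambda$, it follows that
\begin{equation}\label{Ubound}
 |U_t(x)|\le O(v)\sum_{j\ge3}\Lambda^{j-2}(4\Lambda Rv^{-1/2})^j
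 =O(\Lambda^{-8}R^2)\le\Lambda^{-7}R^2 .
\end{equation}
Note that $U_t$ is invariant under the \textit{sign changes\/}
$x_S\mapsto\beta_Sx_S$, $\beta\in\{\pm1\}^n$.

We now make $G_t$ Gaussian by a sequence of substitutions. Repeated changes of
variable have been used for real Laplace integrals of high dimension by
Katsevich and Katsevich~\cite{KK}.

\begin{lemma}\label{l:T}
Let $|t|\le\Lambda$. There are $c(t)\in\complexes$ with
$|c(t)|\le2\Lambda^{-7}R^2$, and a holomorphic map $T$ on the complex ball
$|x|\le3R$ that commutes with the sign changes, such that
$|T(x)-x|\le\Lambda^{-5}R$ and
\begin{equation}\label{straight}
 G_t(T(x))\det T'(x)=\exp\bigl(c(t)-\tfrac12x\cdot x+O(1/v)\bigr).
\end{equation}
Furthermore, for $|x|,|y|\le2R$,
\begin{equation}\label{Tder}
 \|T'(x)-I\|\le\Lambda^{-5},\qquad
 \|T'(x)-T'(y)\|\le4\Lambda^{-5}|x-y|/R .
\end{equation}
\end{lemma}

\begin{proof}
Put $\rho=R/(2L)$. Suppose that $U$ is holomorphic with $|U|\le\delta R^2$ on
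a ball of radius $r\ge3R$ about the origin, where $\delta\le\Lambda^{-7}$. On
the ball of radius $r-\rho$, Cauchy's estimates give
$|\nabla U|\le2L\delta R$ and $\|\nabla^2U\|\le16L^2\delta$. On that ball
define
\[
 b(x)=\int_0^1\nabla U(\tau x)\,d\tau .
\]
Then $x\cdot b(x)=U(x)-U(0)$, $|b|\le2L\delta R\le\rho$ and
$\|b'\|\le16L^2\delta\le\frac12$. For $|x|\le r-2\rho$ we obtain
\[
 e^{-\frac12(x+b)\cdot(x+b)+U(x+b)}\det(I+b')=e^{U(0)-\frac12x\cdot x+U^+(x)},
\]
where
\[
 U^+(x)=U(x+b)-U(x)-\tfrac12b\cdot b+\tr\log(I+b').
\]
By \eqref{params},
$|U^+|\le6L^2\delta^2R^2+32L^2\delta M\le\Lambda^{-2}\delta R^2$. If $U$ is
invariant under the sign changes, then so is $U^+$, and $b$ commutes with
them.

Start from $U=U_t$, $r=4R$, $\delta=\Lambda^{-7}$, and perform this step $L$
times. Let $T$ be the composition of the maps $x\mapsto x+b(x)$, with the
first one outermost, and let $c(t)$ be the sum of the constants $U(0)$. The
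total displacement is at most $4L\Lambda^{-7}R\le\Lambda^{-5}R$. The last
remainder is at most $\Lambda^{-2L}R^2\le1/v$. Finally, \eqref{Tder} is
Cauchy's estimate for $T(x)-x$.
\end{proof}

\begin{lemma}\label{l:contour}
Let $F$ be entire and $|t|\le\Lambda$. Let $\gamma:\B\to\complexes^M$ be
smooth, with $|\gamma(x)-x|\le3\Lambda^{-5}R$ and
$\|\gamma'-I\|\le2\Lambda^{-5}$. Suppose that $|F|\le2|G_t|$ on each segment
from $x$ to $\gamma(x)$. Then
\[
 \int_\B F(x)\,dx=\int_{\frac12\B}F(\gamma(x))\det\gamma'(x)\,dx+O(e^{-R^2/30}).
\]
\end{lemma}

\begin{proof}
Take a smooth $\chi:\B\to[0,1]$ which equals 1 on $\frac12\B$, vanishes near
the boundary, and has $|\nabla\chi|\le3/R$. Put
$z(x)=x+\chi(x)(\gamma(x)-x)$. The form $F\,dz_1\wedge\cdots\wedge dz_M$ is
closed, and $z$ is homotopic to the identity with the boundary fixed. Hence
$\int_\B F=\int_\B F(z)\det z'$ by Stokes' theorem.

By \eqref{Ubound} we have $|F(z)|\le e^{-|x|^2/2+o(R^2)}$, and
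$|\det z'|\le2^M$. The standard Gaussian measure of the complement of
$\frac12\B$ is at most $2^{M/2}e^{-R^2/16}$, which gives the error term.
\end{proof}

\begin{lemma}\label{l:c}
$\displaystyle e^{c(1)}=\exp\Bigl(\sum_{\ell<L}P_\ell v^{-\ell}+O(1/v)\Bigr)$.
\end{lemma}

\begin{proof}
Let $Z(t)=\int_\B G_t(x)\,dx$, an even entire function. Lemmas~\ref{l:T} and
\ref{l:contour}, with $F=G_t$ and $\gamma=T$, show that
\[
 Z(t)=e^{c(t)}\bigl(1+O(1/v)\bigr)\qquad(|t|\le\Lambda).
\]
So $Z$ has a holomorphic logarithm $\sum a_mt^m$ on this disc, with $a_0$ real
and with real part at most $v$ in absolute value. Consequently
$|a_m|\le2v\Lambda^{-m}$, and the terms with $m\ge2L$ contribute $O(1/v)$ at
$t=1$.

Let $\widehat Z(t)$ be the formal power series $\E\exp U_t(\xi)$, where $\xi$
is a standard Gaussian vector in $\reals^M$. By Wick's formula~\cite{Janson},
the joint cumulant of $\av{f_\xi^{j_1}},\ldots,\av{f_\xi^{j_r}}$ is a sum over
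connected pairings, equal to $v^{-(j_1+\cdots+j_r)/2}C(j_1,\ldots,j_r)$.
Therefore
\[
 \log\widehat Z(t)\equiv\sum_{\ell<L}P_\ell v^{-\ell}t^{2\ell}\pmod{t^{2L}}.
\]

It remains to compare $Z$ with $\widehat Z$ modulo $t^{2L}$. The coefficient
of $t^m$ in $\exp U_t(x)$ is a polynomial in $x$ of degree at most $3m$. Since
$|U_t(x)|\le1$ for $|t|\le1/v$ and $|x|\le R$, this polynomial is bounded by
$ev^m$ on the complex ball of radius $R$. It is therefore bounded by
$ev^m(|x|/R)^{3m}$ outside that ball. Integrating over $|x|>R$, we find that
for $m<2L$ the coefficients of $t^m$ in $Z$ and $\widehat Z$ differ by at most
$e^{-R^2/5}$.

On $|t|\le v^{-2}$ the two truncated series are thus $1+o(1)$, and they differ
by $O(e^{-R^2/5})$. The same bound holds for the difference of their
logarithms. By Cauchy's estimate, the first $2L$ coefficients of the
logarithms differ in total by $O(v^{4L}e^{-R^2/5})=O(1/v)$.
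\end{proof}

\section{The integral inside the ball}\label{s:inside}

We wish to integrate $G$ over the contour $T(\B)$ given by $t=1$, on which
$G_1$ does not oscillate. Contours of this sort are used numerically in
lattice field theory~\cite{ABBW}. The difficulty is that $\varphi$ grows
exponentially in the imaginary direction. For exceptional $x$, the function
$\Im f_{T(x)}$ may be large on a small part of the cube, and then $G_1$ says
nothing about~$G$. The next lemma identifies the points that are safe. Put
$K=10\log v$.

\begin{lemma}\label{l:taylor}
Let $z\in\complexes^M$ with $|z|\le4R$.
\begin{itemize}
\item[(a)] If $\av{e^{2|\Im f_z|}}\le4$, then $|G(z)|\le2|G_1(z)|$.
\item[(b)] If $\av{e^{K|f_z|}}\le3v$, then $G(z)=G_1(z)\bigl(1+O(1/v)\bigr)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the Taylor polynomial of $\log\varphi$ of degree $2L$. For
$|\theta|\le\frac12$,
\[
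 \log\varphi(\theta)-p(\theta)=O\bigl(A|2\theta|^{2L+1}\bigr).
\]
For $|\theta|>\frac12$ we have $p(\theta)=O(A|2\theta|^{2L+1})$ and
$\log|\varphi(\theta)|\le2\lambda|\theta|e^{|\Im\theta|}$. Hence, for
all~$\theta$,
\[
 \log|\varphi(\theta)|\le\Re p(\theta)+O\bigl(A|2\theta|^{2L+1}e^{|\Im\theta|}\bigr).
\]
Sum this over $\theta=f_z(\alpha)$. By the Cauchy--Schwarz inequality and
\eqref{moments}, the total error is $O(v(8\Lambda^{-11})^{2L+1})=O(1/v)$. This
proves~(a).

For (b), it only remains to consider the factors $\varphi(f_z(\alpha))$ with
$|f_z(\alpha)|>\frac12$. The sum of $\lambda e^{|f_z(\alpha)|}$ over these
$\alpha$ is at most $3vw\,e^{-(K-1)/2}=O(v^{-3})$. Since
$\varphi(\theta)=\exp O(\lambda e^{|\theta|})$ when $\lambda e^{|\theta|}$ is
small, their product is $1+O(v^{-3})$.
\end{proof}

We push the contour into the safe region with Moreau's proximal
map~\cite{Moreau}. A single function $s(x)$ will control both the displacement
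and the change in the Jacobian, and $s$ will be sharply concentrated near
zero.

\begin{lemma}\label{l:inside}
$\displaystyle\int_\B G(x)\,dx=e^{c(1)}\bigl(1+O(v^{-1/2})\bigr)$.
\end{lemma}

\begin{proof}
Let $T$ be the map of Lemma~\ref{l:T} for $t=1$.

\smallskip
\textit{The contour.}
The function $\Phi(y)=v^{-5}\av{\cosh Kf_y}$ is smooth and convex on
$\reals^M$. For $x\in\B$ define
\[
 s(x)=\min_{y\in\reals^M}\bigl(|y-\Im T(x)|^2+\Phi(y)\bigr)^{1/2}.
\]
Let $y(x)$ be the unique minimiser, and put
\[
 h(x)=y(x)-\Im T(x),\qquad \gamma(x)=T(x)+ih(x).
\]
By \eqref{Tder}, $s$ is a minimum of $\Lambda^{-5}$-Lipschitz functions, so it
is $\Lambda^{-5}$-Lipschitz. Taking $y=0$ shows that
$|h|\le s\le2\Lambda^{-5}R$.

The minimiser satisfies $h=-\frac12\nabla\Phi(y)$. So it is smooth in $x$, and
\[
 h'=-(I+H)^{-1}H\,\Im T',\qquad\text{where } H=\tfrac12\nabla^2\Phi(y).
\]
The matrix $H$ is positive semidefinite, with trace
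$K^2M\Phi(y)/(2v)\le s^2$. As $(a/(1+a))^2\le\min(1,a)$ for $a\ge0$, we get
\begin{equation}\label{hder}
 \|h'\|\le\Lambda^{-5},\qquad\|h'\|_F\le\Lambda^{-5}s .
\end{equation}

Next, $\Phi(y)\le s^2\le v$ gives $\av{e^{K|f_y|}}\le2v^6$. By Jensen's
inequality, $\av{e^{2|f_y|}}\le(2v^6)^{2/K}\le4$. Each point of the segment
from $x$ to $\gamma(x)$ has imaginary part $\tau y(x)$ with $0\le\tau\le1$, so
Lemma~\ref{l:taylor}(a) applies to it. Thus Lemma~\ref{l:contour} can be used
with $F=G$. Its error term is $O(|e^{c(1)}|/v)$.

\smallskip
\textit{Gaussian coordinates.}
By \eqref{Tder}, the map $T$ is injective on the ball of radius $2R$. By the
contraction principle, there is a smooth $\zeta:\B\to\complexes^M$ with
\[
 T(\zeta(x))=\gamma(x),\qquad|\zeta(x)-x|\le2s(x).
\]
Differentiation gives
$\zeta'-I=T'(\zeta)^{-1}\bigl(T'(x)-T'(\zeta)+ih'\bigr)$. Using \eqref{Tder},
\eqref{hder} and $M^{1/2}\le R$, we deduce that
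\begin{equation}\label{zder}
 \|\zeta'-I\|\le\tfrac12,\qquad\|\zeta'-I\|_F\le s .
\end{equation}
By \eqref{straight},
\begin{equation}\label{Edef}
 G(\gamma)\det\gamma'=e^{c(1)+O(1/v)}\,\frac{G(\gamma)}{G_1(\gamma)}\,E(x),
 \qquad E(x)=e^{-\frac12\zeta\cdot\zeta}\det\zeta' .
\end{equation}
The ratio $G(\gamma)/G_1(\gamma)$ has modulus at most 2 everywhere.

\smallskip
\textit{Typical points.}
Let $x$ be a standard Gaussian vector conditioned to lie in~$\B$. The vector
$\E T(x)$ is fixed by all sign changes, so only its coordinate $\emptyset$ can
be nonzero. Thus $|\E f_{T(x)}(\alpha)|\le2Rv^{-1/2}=o(1/K)$ for
each~$\alpha$. Also $x\mapsto f_{T(x)}(\alpha)$ has Lipschitz constant at most
$2(M/v)^{1/2}=o(1/K)$. Applying \eqref{conc} to its real and imaginary parts,
we find that
\[
 Y(x)=\av{e^{K|f_{T(x)}|}}\quad\text{satisfies}\quad\E Y=O(1).
\]
Taking $y=\Im T(x)$ in the definition of $s$ gives $s^2\le v^{-5}Y$. Hence the
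set $\Typ=\{x\in\B:Y(x)\le v/4\}$ has probability $1-O(1/v)$, and
$s\le\frac12v^{-2}$ on it. For $x\in\Typ$ we have
$|f_{\gamma(x)}-f_{T(x)}|\le1/K$ on the whole cube. So
Lemma~\ref{l:taylor}(b) gives $G(\gamma)/G_1(\gamma)=1+O(1/v)$ there.

Wherever $s\le v^{-2}$, the bounds on $\zeta$ give
\[
 E(x)=\exp\bigl(-\tfrac12|x|^2+O(Rs+M^{1/2}s)\bigr)
     =e^{-|x|^2/2}\bigl(1+O(1/v)\bigr).
\]
Therefore the integral of \eqref{Edef} over $\frac12\B\cap\{s\le v^{-2}\}$ is
$e^{c(1)}(1+O(1/v))$.

\smallskip
\textit{Exceptional points.}
We finish by showing that $|E|$ has integral $O(v^{-1/2})$ over the rest
of~$\frac12\B$. Put $u=\Re\zeta(x)$. By \eqref{zder}, the map $x\mapsto u$ is
injective from $\frac12\B$ into $\B$, with positive Jacobian determinant.
Since $|u-x|\le2s(x)$ and $s$ is $\Lambda^{-5}$-Lipschitz, we have
$s(x)\le2s(u)$. In particular, $s(x)>v^{-2}$ implies $u\notin\Typ$.

Write $\zeta'=(I+iX)u'$. The matrix $X$ is real, and $\|X\|_F\le2s(x)$. A
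positive semidefinite matrix $B$ has $\det B\le e^{\tr(B-I)}$. Taking
$B=(I+iX)^*(I+iX)$, whose terms linear in $X$ have trace zero, we get
$|\det(I+iX)|\le\exp(\frac12\|X\|_F^2)$. Together with $|\Im\zeta|\le2s(x)$,
this yields
\[
 |E(x)|\le e^{-|u|^2/2+4s(x)^2}\det u'\le e^{-|u|^2/2+16s(u)^2}\det u' .
\]
So the integral in question is at most
\[
 \int_{\B\setminus\Typ}e^{-|u|^2/2+16s(u)^2}\,du
 \le O(v^{-1/2})\bigl(\E\,e^{32s^2}\bigr)^{1/2}.
\]
As $\E s=o(1)$ and $s$ is $\Lambda^{-5}$-Lipschitz, \eqref{conc} shows that
the last expectation is bounded.
\end{proof}

\section{Proofs of Theorem \ref{main} and its corollaries}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Lemmas \ref{l:outside}, \ref{l:inside} and \ref{l:c}. The error in
Lemma~\ref{l:outside} is $O(|e^{c(1)}|/v)$, because $c(1)$ and $\log v$ are
both $o(R^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:power}]
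Take $L=\lceil120/\eps\rceil$ and $c=L^{-120/\eps}$. Since
$v\ge M\ge(n/k)^k\ge c^{-k}$, both $L^{30k}$ and $v^{30/L}$ are at most
$v^{\eps/4}$. Also $v/M\ge v^{\eps/2}$, so \eqref{hyp} holds. By
Remark~\ref{r:P}, each term with $1/\eps<\ell<L$ is
$O(M^{1-\eps\ell})=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:fixed}]
If $L=\lceil\log v\rceil$ then $v^{1/L}\le e$, and \eqref{hyp} follows from
$v\ge n^k(\log n)^{31k}$. For $v\ge M^{3/2}$, Corollary~\ref{c:power} and
Remark~\ref{r:P} give
\[
 \log\frac{N(n,k,q)}W=-\frac{(1-2\lambda)^2J}{12v}+O(M^3/v^2)+o(1).
\]
The sets in a triple counted by $J$ cover at most $3k/2$ points, so
$J=O(M^{3/2})$. For even $k$, the pairwise unions of three disjoint sets of
size $k/2$ show that $J=\Theta(M^{3/2})$. Both remaining claims follow.
\end{proof}

\section{More on the case of constant $k$}\label{s:low}

We prove Theorem~\ref{low} by building a $w\times n$ sign matrix one column at
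a time. Each column has only $O(n^{k-1})$ equations to satisfy. In this
section implied constants may depend on~$k$.

Let $V_j$ be the space of polynomials of degree at most $k-1$ in the first $j$
variables, with dimension $m_j$ and lattice of integer-valued elements
$\Lat_j$. Put $m=m_n=\Theta(n^{k-1})$, and note that $\sum_{j<n}m_j=M-1$. Give
$\torus_j=V_j/\pi\Lat_j$ its Haar probability measure $dg$. If the rows of the
matrix are $a_1,\ldots,a_w$, write $g_r=g(a_r)$. The \textit{moment vector\/}
of the matrix lists the sums $\sum_r(a_r)_S$ for $1\le|S|\le k$. The entries
that become known when column $j+1$ receives the value $y$ are the sums
$\sum_ry_rg_r$, where $g$ runs over the monomials of~$V_j$.

There are $w!\,N(n,k,q)$ matrices with distinct rows and zero moment vector.
In the range of Theorem~\ref{low}, Stirling's formula gives
\begin{equation}\label{Wsparse}
 w!\,W\sim2^{nw+Q}(2\pi w)^{-(M-1)/2}.
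\end{equation}

\subsection{The upper bound}

Ferber, Jain and Zhao~\cite{FJZ} bounded the number of Hadamard matrices by
applying an anticoncentration inequality to one row at a time. We proceed
similarly, but derive the inequality by induction on~$k$. For the induction,
the rows must be allowed a nonuniform distribution. By \eqref{Wsparse}, the
uniform case of the next lemma is the upper bound in Theorem~\ref{low}.

\begin{lemma}\label{l:upper}
For all $k\ge1$, $b>0$ and $\eta>0$ there is $\delta>0$ such that the
following holds for large~$n$. Suppose that
$\max(n,n^{k-1}\log^2n)\le w\le n^b$. Draw $w$ rows independently from a
distribution $\mu$ with $\mu(\alpha)\le e^{\delta n}2^{-n}$ for all~$\alpha$.
Then no value of the moment vector has probability greater than
$w^{-(1/2-\eta)(M-1)}$.
\end{lemma}

\begin{proof}
It suffices to take $\eta$ small and to prove the bound with $O(\eta)$ in
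place of~$\eta$. For a list $X$ of points of $\{\pm1\}^j$, define
\[
 Z(X)=\int_{\torus_j}\prod_{\alpha\in X}\bigl(1-\tfrac14\sin^2g(\alpha)\bigr)\,dg,
 \qquad z_j=w^{-(1/2-2\eta)m_j}.
\]
We claim that, if $\delta$ is small and $\eta n\le j<n$, then the first $j$
entries of any given set of at least $w/2$ rows form a list with
$Z(X)\le z_j$, except with probability $e^{-\Omega(nw)}$.

For $k=1$ we always have $Z(X)=O(w^{-1/2})$. Let $k\ge2$, and let $\delta_1$
be supplied by the lemma for $(k-1,b+1,\eta)$. Reveal the rows in turn, and
suppose that the current list $X$ has $Z(X)>z_j$. Let $\nu$ be the probability
measure on $\torus_j$ with density proportional to the integrand of $Z(X)$.
Put $\tau=8m(\log w)/w=o(1)$, and call $\alpha$ \textit{idle\/} if
$\int\sin^2g(\alpha)\,d\nu<\tau$.

Suppose that the idle points have density at least $e^{-\delta_1j}$, and let
$\alpha$ be uniform among them. By Markov's inequality, the set
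$\mathcal K=\{g:\E\sin^2g(\alpha)\le2\tau\}$ has
$\nu(\mathcal K)\ge\frac12$. Its Haar measure is therefore at least $Z(X)/2$.
On $\mathcal K$ we have $|\E e^{2ig(\alpha)}|\ge1-4\tau$. With
$w_1=\lceil w/\log n\rceil$, it follows that
\[
 Z(X)\le2(1-4\tau)^{-2w_1}\int_{\torus_j}\bigl|\E e^{2ig(\alpha)}\bigr|^{2w_1}dg .
\]
The integral is the probability that two independent samples of $w_1$ idle
points have the same moments up to degree $k-1$. By induction it is at most
$w_1^{-(1/2-\eta)(m_j-1)}$. The factor in front is $e^{O(m)}$, and
$m_j=\Omega(m)$. So $Z(X)\le z_j$, a contradiction.

Hence the next row is idle with probability at most
$e^{\delta n-\delta_1\eta n}$. Each row that is not idle multiplies $Z(X)$ by
at most $1-\tau/4$, and $w/4$ such rows bring it below $w^{-m/2}\le z_j$.
Failure thus needs $w/4$ idle rows, and has probability at most
$2^we^{(\delta-\delta_1\eta)nw/4}$. This proves the claim.

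Now reveal the columns in turn. Call an entry \textit{biased\/} if, given the
earlier entries of its row, one of its values has probability
below~$\frac14$. Let $p$ be the conditional probability of the value that an
entry actually takes. The conditional mean of $(2p)^{-1/2}$ is at most 1, and
it is at most $0.97$ for a biased entry. The product of $2p$ over all entries
is at most $e^{\delta nw}$. So the probability of at least $\eta nw/2$ biased
entries is at most $e^{\delta nw/2}0.97^{\eta nw/2}$, which is
$e^{-\Omega(nw)}$ for small~$\delta$.

Call $j$ \textit{regular\/} if the rows whose entry in column $j+1$ is not
biased form a list with $Z(X)\le z_j$. This depends only on the first $j$
columns. An entry $y$ that is not biased has
$|\E e^{i\theta y}|\le1-\frac14\sin^2\theta$. By Fourier inversion, if $j$ is
regular then column $j+1$ produces any prescribed moments with conditional
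probability at most~$z_j$.

Apply the claim to all $j\ge\eta n$ and to all of the at most $2^w$ sets of
rows. Outside an event of probability $e^{-\Omega(nw)}$, all but $3\eta n$
indices are then regular. Summing over the possible sets of regular indices,
we bound the probability in the lemma by
\[
 2^nw^{-(1/2-2\eta)(M-1-3\eta nm)}+e^{-\Omega(nw)}.
\]
This is enough, since $nm=O(M)$ and $M\log w=o(nw)$.
\end{proof}

\subsection{The lower bound}

Assume the hypotheses of Theorem~\ref{low}, and put $l=\log n$ and
$\rho=l\sqrt{m/w}$. Consider a matrix with $j<n$ columns and zero moment
vector. Call a further column \textit{valid\/} if it keeps the moment vector
zero. For $p\in\Lat_j$ the sum $\sum_rp(a_r)=w\av p$ is even. So
$\prod_r\cos g_r$ is a function on $\torus_j$, and its integral is the
fraction of columns that are valid. Define
\[
 \omega(g)=\prod_r\max\bigl(|\cos g_r|,\tfrac12\bigr),\qquad
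 \Typ=\bigl\{g\in V_j:\|g\|_2\le\rho,\ \max_r|g_r|\le\tfrac12\bigr\}.
\]
By Lemma~\ref{l:round}, the ball of radius $\rho$ embeds in~$\torus_j$. Let
$2^{-Q_j}$ be the covolume of $\Lat_j$, so that $\sum_{j<n}(Q_j+m_j)=Q$. Call
the matrix \textit{good\/} if
\begin{equation}\label{good}
 \int_{\torus_j\setminus\Typ}\omega\,dg\le\frac1n\int_\Typ\omega\,dg
 \quad\text{and}\quad
 \int_\Typ\omega\,dg\ge2^{Q_j+m_j}(2\pi w)^{-m_j/2}e^{-m/l}.
\end{equation}

\begin{lemma}\label{l:good}
For large $n$, the matrix is good if it has these two properties.
\begin{itemize}
\item[(a)] $\sum_r\sin^2g_r\ge w\rho^2/40$ whenever
$\dist(g,\pi\Lat_j)\ge\rho$.
\item[(b)] $\sum_{r:|u_r|>1/2}u_r^2\le w\|u\|_2^2/l$ whenever $u\in V_j$ and
$\|u\|_2\le2\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend $\psi=-\log\cos$ from $[-1,1]$ to a $C^2$ function on $\reals$ whose
second derivative is constant outside that interval. Then $1\le\psi''\le4$.
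Let $I$ be the Lebesgue integral of $\exp(-\sum_r\psi(g_r))$ over $V_j$, and
let $\nu$ be the corresponding probability measure. Apply Jensen's inequality
to the Gaussian measure whose coordinates have variance $1/w$. Under it each
$g_r$ has variance $m_j/w$, and $\psi(\theta)\le\frac12\theta^2+O(\theta^4)$.
This gives
\begin{equation}\label{jensen}
 I\ge(2\pi/w)^{m_j/2}e^{-O(m^2/w)}.
\end{equation}

Property (a), applied on the sphere of radius $\rho$, gives
$\sum_rg_r^2\ge w\|g\|_2^2/40$ for all $g\in V_j$. So \eqref{conc} holds for
$\nu$ with $a=w/40$. The measure $\nu$ is symmetric, each $g_r$ is a
$\sqrt m$-Lipschitz function of $g$, and $\E\|g\|_2^2\le40m/w$. It follows
that $\nu(\Typ)\ge1-n^{-3}$.

On $\Typ$ we have $\omega=\exp(-\sum_r\psi(g_r))$. For any other $g$ with
$\|g\|_2\le\rho$, let $g-u$ be the nearest point of~$\Typ$. If $|g_r|>1$ then
$|u_r|>\frac12$ and $\psi(g_r)\le2g_r^2\le8u_r^2$. By~(b),
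\[
 \omega(g)\le\exp\Bigl(-\sum_r\psi(g_r)+8w\dist(g,\Typ)^2/l\Bigr).
\]
By \eqref{conc}, $\exp(16w\dist(g,\Typ)^2/l)$ has bounded mean under~$\nu$.
The Cauchy--Schwarz inequality now shows that these $g$ contribute
$O(n^{-3/2}I)$ to the Lebesgue integral of~$\omega$.

On the rest of the torus,
$\omega\le\exp(-\frac12\sum_r\sin^2g_r)\le e^{-ml^2/80}$ by (a). This
contribution is negligible beside \eqref{jensen}. Dividing by the volume
$\pi^{m_j}2^{-Q_j}$ of the torus gives \eqref{good}.
\end{proof}

Consider the following random process. Begin with no columns. If the current
matrix is good, append a uniformly random valid column; otherwise stop.

\begin{lemma}\label{l:process}
With probability $1-o(1)$ the process produces $n$ columns, and the resulting
rows are distinct.
\end{lemma}

\begin{proof}
Let $y$ be a random valid column for a good matrix. For real $b_r$ with
$|b_r|\le1$, Fourier inversion gives
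\begin{equation}\label{subgauss}
 \E\,e^{\sum_rb_ry_r}
 =\frac{\int\prod_r\cos(g_r-ib_r)\,dg}{\int\prod_r\cos g_r\,dg}
 \le\frac{n+1}{n-1}\,e^{3\sum_rb_r^2}.
\end{equation}
Here we used \eqref{good} and
$|\cos(\theta-ib)|^2=\cos^2\theta+\sinh^2b\le
\max(\cos^2\theta,\frac14)e^{6b^2}$.

The corresponding integrand for $\E y_ry_{r'}$, where $r\ne r'$, has modulus
at most $\tan^2(\frac12)\,\omega$ on $\Typ$ and at most $4\omega$ elsewhere.
So $|\E y_ry_{r'}|\le\frac13$, and two given rows agree in the new column with
probability at most~$\frac23$. The probability of finishing with a repeated
row is therefore at most $w^2(2/3)^n=o(1)$.

Next we show that the rows obey Chernoff bounds. Fix $j$ and a function
$\phi:\{\pm1\}^j\to[0,1]$. For $i\le j$, let $\phi_{r,i}$ be the average of
$\phi$ over the points that agree with row $r$ in the first $i$ places. Then
$\phi_{r,i+1}=\phi_{r,i}+y_r\Delta_r$, where $\Delta_r$ is determined by the
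first $i$ columns. For $\sigma(x)=(\pm2x-x^2)/48$ we have
\[
 \sigma(\phi_{r,i+1})=\sigma(\phi_{r,i})+y_r\Delta_r\sigma'(\phi_{r,i})-\Delta_r^2/48,
 \qquad3\sigma'(\phi_{r,i})^2\le1/48 .
\]
By \eqref{subgauss}, each step multiplies the expectation of
$\exp\sum_r\sigma(\phi_{r,i})$ by at most $(n+1)/(n-1)$. Writing
$\Sigma=\sum_r\phi(a_r)$, we conclude that
\begin{equation}\label{chernoff}
 \E\,e^{\Sigma/48}\le e^{3+w\av\phi/24},\qquad
 \E\,e^{-\Sigma/16}\le e^{3-w\av\phi/24}.
\end{equation}
In these expectations, runs that stop before producing $j$ columns contribute
zero.

It now suffices to show, for each $j$, that the process produces a matrix with
$j$ columns violating (a) or (b) of Lemma~\ref{l:good} with probability
$O(n^{-3})$.

For (a), take $\phi=\sin^2g$ with $\dist(g,\pi\Lat_j)\ge\rho$.
Lemma~\ref{l:round}, applied to $2g$, gives $\av\phi\ge\rho^2/\pi^2$. By
\eqref{chernoff}, $\Sigma\ge w\rho^2/30$ except with probability
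$e^{-\Omega(ml^2)}$. Take a union bound over an $n^{-3k}$-net of this part of
$\torus_j$, which can be chosen of size $e^{O(ml)}$. Passing to the nearest
point of the net changes $\Sigma$ by $O(1)$, so (a) follows.

For (b) we smooth by a Gaussian and change measure, as in the PAC-Bayesian
method~\cite{Oliveira}. Let $B(g)$ be the number of rows with $|g_r|>\frac12$.
Put $F(g)=B(g)/48$ if $\|g\|_2\le l^{-k}$, and $F(g)=0$ otherwise. When
$\|g\|_2\le l^{-k}$, inequality \eqref{bonami} with $p=\lceil\log w\rceil$
shows that $|g|>\frac12$ on at most a fraction $1/w$ of the cube. So
\eqref{chernoff} gives $\E e^{F(g)}\le e^4$ for every fixed~$g$.

Let $\xi\in V_j$ have independent centred Gaussian coefficients of variance
$l^3/w$. By Markov's inequality, the matrix satisfies
$\E_\xi e^{F(\xi)}\le n^3$ except with probability $O(n^{-3})$. Fix such a
matrix. The relative entropy of $u+\xi$ with respect to $\xi$ is
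$w\|u\|_2^2/(2l^3)$, so Jensen's inequality gives
\[
 \E_\xi F(u+\xi)\le\frac{w\|u\|_2^2}{2l^3}+3l\qquad(u\in V_j).
\]
Suppose that $\|u\|_2\le2\rho$. Since $ml^3/w=O(l^{-2k-1})$, we have
$\|u+\xi\|_2\le l^{-k}$ with probability $1-o(1)$. Each row counted by $B(u)$
is counted by $B(u+\xi)$ with probability at least~$\frac12$. Therefore
$B(u)=O(w\|u\|_2^2/l^3+l)$.

Apply this to $2^{-i}u$ for the $O(l)$ integers $i\ge0$ with
$2^{i-1}<\sqrt m\,\|u\|_2$. Since $|u_r|\le\sqrt m\,\|u\|_2$, we obtain
\[
 \sum_{r:|u_r|>1/2}u_r^2\le\sum_i4^iB(2^{-i}u)=O(w/l^2+ml)\,\|u\|_2^2 .
\]
This gives~(b).
\end{proof}

By \eqref{good}, a good matrix with $j$ columns has at least
$2^{w-1+Q_j+m_j}(2\pi w)^{-m_j/2}e^{-m/l}$ valid columns. The probability of
any one complete outcome of the process is at most the reciprocal of the
product of these numbers. By Lemma~\ref{l:process},
\[
 w!\,N(n,k,q)\ge(1-o(1))\,2^{nw+Q-n}(2\pi w)^{-(M-1)/2}e^{-nm/l}.
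\]
As $n+nm/l=o(M)$, comparison with \eqref{Wsparse} completes the proof of
Theorem~\ref{low}.

\section{Final remarks}

Two gaps remain. For constant $k$ and weights between about $n^{k-1}$ and
$n^k$, we have determined $N(n,k,q)$ only to within a factor $w^{o(M)}$. We
expect \eqref{answer} to hold for $v\ge n^{k-1+\eps}$, with $L$ large in terms
of $k$ and $\eps$, but have not proved it. The other gap is the restriction
$k\le cn$ in Corollary~\ref{c:power}, which comes from the exponential factor
in~\eqref{bonami}.

The authors of \cite{CGGMR} raised the possibility of proving the Hadamard
conjecture by estimating $N(n-1,2,n/4)$. Our results do not do this, and
Remark~\ref{r:sharp} shows that the Gaussian estimate is false when $k=2$ and
the weight is of order~$n$. For $k=2$, constructions go well below the range
of Corollary~\ref{c:exist}; see Young~\cite{Young}. For larger $k$, BCH codes
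give arrays with $O(n^{\lfloor k/2\rfloor})$ rows~\cite{HSS}, but their sizes
are powers of~2. It would be interesting to know how far below $n^{k-1}$ the
weight $2^kq$ can be when $q$ is odd.

\end{document}
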